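\documentclass[10pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Tr}{\mathrm{Tr}}

\numberwithin{equation}{section}

\title{A short proof of periodicity for irreducible polynomials\\ over $\FF_{2^r}$ with three prescribed coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gorodetsky proved that the count of irreducible polynomials of degree $n$ over $\FF_{2^r}$ with three prescribed next-to-leading coefficients, once weighted and normalized, depends only on $n$ modulo $24$. We give a short, self-contained proof, which neither determines the relevant $L$-functions nor uses the Riemann Hypothesis for them. It rests on the fact that one normalized character sum takes finitely many values as the field and the character vary. The same method gives his period $60$ in characteristic $5$ and his non-periodicity theorem. We also supply a sign that is missing from the accompanying symmetry relations.
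\end{abstract}

\section{Introduction}
Let $\FF_q$ be a finite field with $q=p^r$ elements, $p$ a prime, and write $\mathcal{M}_{n,q}$ for the set of monic polynomials of degree $n$ in $\FF_q[T]$. The next-to-leading coefficients of $T^n+a_1T^{n-1}+\dots+a_n$ are $a_1,a_2,\ldots$, where we put $a_j=0$ for $j>n$.

Exact formulas for the number of irreducible polynomials in $\mathcal{M}_{n,q}$ with given $a_1,\ldots,a_\ell$ go back to Carlitz \cite{Car} for $\ell=1$ and to Kuz'min \cite{Kuz} for $\ell=2$. For $\ell=3$ and $q=2$ they were found by Yucas and Mullen \cite{YM} and by Fitzgerald and Yucas \cite{FY}, and their shape depends on $n \bmod 24$. Ahmadi \emph{et al.} \cite{AGGMY} found the same period over every $\FF_{2^r}$ when the three coefficients vanish, and conjectured it for arbitrary coefficients. Their conjecture was proved by Gorodetsky \cite{Gor}, and the purpose of this note is to simplify that proof. For methods of computing such counts with larger $\ell$, see Granger \cite{Gra} and Gao, Kuttner and Wang \cite{GKW}.

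\subsection{The weighted count}
For a monic polynomial $F$, let $\Lambda_q(F)=\deg P$ if $F$ is a positive power of a monic irreducible $P$, and $\Lambda_q(F)=0$ otherwise. For $t=(t_1,\ldots,t_\ell)\in\FF_q^\ell$ and $n\ge1$, let $\psi_q(n,t)$ be the sum of $\Lambda_q(F)$ over those $F\in\mathcal{M}_{n,q}$ with $(a_1,\ldots,a_\ell)=t$. The unweighted count is recovered from $\psi_q$ by M\"obius inversion \cite[App.~A]{Gor}. The theorems concern the normalized error term
\[
f_q(n,t)=\frac{\psi_q(n,t)-q^{n-\ell}}{q^{n/2}}.
\]

\subsection{Results}
The following three statements are Theorems 1.1--1.3 of \cite{Gor}, with the correction explained in Remark~\ref{rem:sign}. The first is the main one. For $m\in\{5,8\}$ and $k$ coprime to $m$, put $\varepsilon_m(k)=1$ if $k\equiv\pm1\bmod m$, and $\varepsilon_m(k)=-1$ otherwise.

\begin{thm}\label{thm:2}
Let $q=2^r$, $t=(t_1,t_2,t_3)\in\FF_q^3$ and $n\ge1$. Then
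\[
f_q(n+24,t)=f_q(n,t).
\]
For every positive integer $\lambda$ coprime to $6$,
\[
f_q(n,t)=\varepsilon_8(\lambda)^{rn}\,f_q\left(\lambda n,\ t_1,\ t_2+\binom{\lambda}{2}t_1^2,\ t_3+\binom{\lambda}{3}t_1^3\right).
\]
For every integer $d$ coprime to $6$ with $d\cdot\frac{n}{(n,24)}\equiv1\bmod\frac{24}{(n,24)}$,
\[
f_q(n,t)=\varepsilon_8(d)^{rn}\,f_q\left((n,24),\ t_1,\ t_2+\binom{d}{2}t_1^2,\ t_3+\binom{d}{3}t_1^3\right).
\]
\end{thm}

For $t\in\FF_q^3$ and $k\in\ZZ$ we write
\begin{equation}\label{eq:power}
t^k=\left(kt_1,\ kt_2+\binom{k}{2}t_1^2,\ kt_3+k(k-1)t_1t_2+\binom{k}{3}t_1^3\right).
\end{equation}
Thus the triples on the right-hand sides in Theorem~\ref{thm:2} are $t^\lambda$ and $t^d$.

\begin{thm}\label{thm:5}
Let $q=5^r$, $t\in\FF_q^3$ and $n\ge1$. Then $f_q(n+60,t)=f_q(n,t)$. If the integers $\lambda\ge1$ and $d$ are coprime to $30$, and $d\cdot\frac{n}{(n,60)}\equiv1\bmod\frac{60}{(n,60)}$, then
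\[
f_q(n,t)=\varepsilon_5(\lambda)^{rn}f_q(\lambda n,t^\lambda)=\varepsilon_5(d)^{rn}f_q\big((n,60),t^d\big).
\]
\end{thm}

\begin{thm}\label{thm:non}
Let $q=p^r$. Suppose that $\ell\ge4$, or that $\ell=3$ and $p\notin\{2,5\}$. Then for $t=(0,\ldots,0)\in\FF_q^\ell$ the sequence $f_q(n,t)$, $n\ge 1$, takes infinitely many values. In particular, it is not periodic.
\end{thm}

\begin{remark}\label{rem:sign}
In the arXiv version of \cite{Gor} the symmetries are stated without the factors $\varepsilon_8$ and $\varepsilon_5$. These factors are $1$ when $rn$ is even, but they cannot be dropped in general. Over $\FF_2$, the only prime power among
\[
T^5,\qquad T^5+1,\qquad T^5+T,\qquad T^5+T+1=(T^2+T+1)(T^3+T^2+1)
\]
is $T^5$. Hence $\psi_2(5,0,0,0)=\psi_2(1,0,0,0)=1$, and
\[
f_2(1,0,0,0)=\frac{3}{4\sqrt2},\qquad f_2(5,0,0,0)=-\frac{3}{4\sqrt2},
\]
in agreement with \cite[Table~2]{AGGMY}. The discrepancy arises because \cite[Lem.~3.1]{Gor} requires rational values, whereas $f_q(n,t)\in\QQ\cdot\sqrt p$ when $rn$ is odd. Theorems~\ref{thm:2} and~\ref{thm:5} show that an unsigned identity holds exactly when the sign is $1$ or both sides vanish, so they contain every true instance of it. A similar sign occurs in the point counts of supersingular curves \cite[Thm.~1]{MY}.
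\end{remark}

\subsection{Methods and relation to earlier work}
Like \cite{Gor}, we use Hayes' characters \cite{Hay} to express $f_q(n,t)$ through the $n$-th powers of the normalized inverse roots $\alpha_j(\chi)$ of certain $L$-functions. The issue in Theorem~\ref{thm:2} is to show that $\alpha_j(\chi)^{24}=1$.

In \cite{Gor} this takes two separate arguments. Characters that depend on two coefficients are handled with Gauss sums, the product formula and Kronecker's theorem \cite[Prop.~3.2]{Gor}. For those that depend on three, formulas for both coefficients of the $L$-function, and the Riemann Hypothesis for it, are imported from Fomenko \cite{Fom}. The possible $L$-functions are then listed according to the number of roots of a cubic \cite[Prop.~3.4, Lem.~3.5]{Gor}.

We vary the field instead. Up to sign, the power sum $\sum_j\alpha_j(\chi)^n$ is a normalized character sum over $\FF_{q^n}$ (Lemma~\ref{lem:lift}). All such sums lie in one finite set (Lemma~\ref{lem:2}), and this alone forces the $\alpha_j(\chi)$ to be roots of unity (Lemma~\ref{lem:newton}). Their order is then bounded by the degree of a cyclotomic field. This single argument replaces both of the above, and the Riemann Hypothesis for these $L$-functions comes out as a consequence. Sections~\ref{sec:chars} and~\ref{sec:2} contain the whole proof of Theorem~\ref{thm:2}.

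Several ingredients are borrowed, although we prove all of them. Section~\ref{sec:chars} is classical \cite{Hay}. Identity \eqref{eq:square} is Fomenko's formula for the square of the linear coefficient, as recorded in \cite[Prop.~3.4]{Gor}, and we use only the finiteness it implies. Lemma~\ref{lem:newton} is a standard fact, a variant of which serves in \cite[Lem.~5.1]{Gor} to disprove periodicity. The Galois argument for the symmetries is that of \cite[Lem.~3.1]{Gor}, where it is credited to Bary-Soroker. In characteristic $5$, the passage from $ax^3+bx$ to $ax^6+bx^2$ appears in \cite[Lem.~4.2]{Gor} in terms of curves, where it leads to a theorem of van der Geer and van der Vlugt \cite{GV}.

Throughout, $\omega_m=e^{2\pi i/m}$ and $e_q(x)=\omega_p^{\Tr_{\FF_q/\FF_p}(x)}$. Recall that $e_q(x^p)=e_q(x)$, and that every additive character of $\FF_q$ is $x\mapsto e_q(cx)$ for a unique $c\in\FF_q$.

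\section{Short interval characters}\label{sec:chars}
\subsection{Characters and \texorpdfstring{$L$}{L}-functions}
We identify $t\in\FF_q^\ell$ with $1+t_1z+\dots+t_\ell z^\ell\in\FF_q[z]/(z^{\ell+1})$. These elements form a multiplicative group $U_{\ell,q}$ of order $q^\ell$. By the binomial series, \eqref{eq:power} is the $k$-th power in $U_{3,q}$. In particular, $U_{3,q}$ has exponent $4$ if $p=2$ and exponent $5$ if $p=5$.

For a monic polynomial $F$, the element $F^*=z^{\deg F}F(1/z)$ of $U_{\ell,q}$ records its first $\ell$ next-to-leading coefficients, and $(FG)^*=F^*G^*$. To a character $\chi$ of $U_{\ell,q}$ we attach
\[
L(u,\chi)=\sum_{F\text{ monic}}\chi(F^*)u^{\deg F}=\prod_{P\text{ monic irreducible}}\big(1-\chi(P^*)u^{\deg P}\big)^{-1}.
\]
For the trivial character $\chi_0$ this is $(1-qu)^{-1}$. If $n\ge\ell$, then $F^*$ takes each value equally often on $\mathcal{M}_{n,q}$. So for $\chi\ne\chi_0$ the series is a polynomial of degree less than $\ell$, and we may write
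\[
L(u,\chi)=\prod_j\big(1-\sqrt q\,\alpha_j(\chi)u\big),\qquad \alpha_j(\chi)\in\mathbb{C}^\times,
\]
where the product may be empty.

\subsection{Formula for \texorpdfstring{$f_q$}{f q}}
Taking logarithmic derivatives of $L(u,\chi)$ gives, for $n\ge1$,
\begin{equation}\label{eq:log}
\sum_{F\in\mathcal{M}_{n,q}}\Lambda_q(F)\chi(F^*)=
\begin{cases}q^n&\text{if }\chi=\chi_0,\\ -q^{n/2}\sum_j\alpha_j(\chi)^n&\text{if }\chi\ne\chi_0.\end{cases}
\end{equation}
By orthogonality of characters,
\begin{equation}\label{eq:explicit}
f_q(n,t)=-\frac1{q^\ell}\sum_{\chi\ne\chi_0}\overline{\chi}(t)\sum_j\alpha_j(\chi)^n.
\end{equation}

\subsection{Lifts of characters}
For a character $\chi$ of $U_{\ell,q}$, put
\[
S(\chi)=\frac1{\sqrt q}\sum_{x\in\FF_q}\chi(1+xz).
\]
Let $N\colon U_{\ell,q^n}\to U_{\ell,q}$ be the norm, that is, the product of the $n$ conjugates under $\mathrm{Gal}(\FF_{q^n}/\FF_q)$ acting on coefficients. Then $\chi^{(n)}=\chi\circ N$ is a character of $U_{\ell,q^n}$, and $S(\chi^{(n)})$ is defined with $q^n$ in place of $q$.

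\begin{lem}\label{lem:lift}
Let $\chi\ne\chi_0$ and $n\ge1$. Then $\chi^{(n)}$ is non-trivial, and
\[
\sum_j\alpha_j(\chi)^n=-S(\chi^{(n)}).
\]
\end{lem}
\begin{proof}
Take the largest $k$ for which $\chi$ is non-trivial on the subgroup of elements congruent to $1$ modulo $z^k$. On this subgroup $\chi$ depends only on the coefficient of $z^k$. Since $N(1+xz^k)\equiv1+\Tr_{\FF_{q^n}/\FF_q}(x)z^k \bmod z^{k+1}$ and the trace is surjective, $\chi^{(n)}$ is non-trivial.

For $x\in\FF_{q^n}$ we have $N(1+xz)=F_x^*$, where $F_x=\prod_{s=0}^{n-1}(T+x^{q^s})$ is a power of the minimal polynomial of $-x$. Each $F\in\mathcal{M}_{n,q}$ therefore equals $F_x$ for exactly $\Lambda_q(F)$ values of $x$, and the formula follows from \eqref{eq:log}.
\end{proof}

\section{Periodicity and symmetry in characteristic \texorpdfstring{$2$}{2}}\label{sec:2}
\subsection{Auxiliary lemmas}
\begin{lem}\label{lem:newton}
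Let $\alpha_1,\ldots,\alpha_k\in\mathbb{C}^\times$. If $s_n=\sum_j\alpha_j^n$ takes finitely many values for $n\ge1$, then every $\alpha_j$ is a root of unity.
\end{lem}
\begin{proof}
By Newton's identities, $(s_n,s_{2n},\ldots,s_{kn})$ determines the multiset $\{\alpha_1^n,\ldots,\alpha_k^n\}$. Hence each $\alpha_j$ has only finitely many distinct positive powers.
\end{proof}

\begin{lem}\label{lem:2}
Let $q$ be a power of $2$ and $\chi$ a non-trivial character of $U_{3,q}$. Then $S(\chi)^2$ is a sum of at most four fourth roots of unity. In particular, $S(\chi)$ lies in a finite set independent of $q$ and $\chi$.
\end{lem}
\begin{proof}
Put $h(x)=\chi(1+xz)$, a fourth root of unity. The elements $1+bz^2+cz^3$ form a subgroup isomorphic to $\FF_q^2$, so $\chi(1+bz^2+cz^3)=e_q(\mu b+\nu c)$ for some $\mu,\nu\in\FF_q$. In $U_{3,q}$ we have
\[
(1+xz)\big(1+(x+y)z\big)=(1+yz)\big(1+(x^2+xy)(z^2+yz^3)\big).
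\]
Applying $\chi$, and using $e_q(w)=e_q(w^2)$ on the term linear in $x$, we get
\[
h(x)h(x+y)=h(y)\,e_q\big((\mu+\nu y)(x^2+xy)\big)=h(y)\,e_q\big(R(y)x^2\big),
\]
where $R(y)=(\mu+\nu y)+(\mu+\nu y)^2y^2$.

If $\mu=\nu=0$, then $\chi(t)=h(t_1)$, so $h$ is a non-trivial additive character and $S(\chi)=0$. Otherwise $R$ is a non-zero polynomial of degree at most $4$. Since $x\mapsto x^2$ permutes $\FF_q$, summing over $x$ and $y$ gives
\begin{equation}\label{eq:square}
S(\chi)^2=\sum_{y\in\FF_q:\ R(y)=0}h(y),
\end{equation}
a sum with at most four terms.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}\label{sec:proof2}
Let $\chi$ be a non-trivial character of $U_{3,q}$. By Lemma~\ref{lem:lift}, and Lemma~\ref{lem:2} applied over $\FF_{q^n}$, the sums $\sum_j\alpha_j(\chi)^n$ take finitely many values. By Lemma~\ref{lem:newton}, each $\alpha=\alpha_j(\chi)$ is a root of unity, and hence so is
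\[
\zeta=\alpha\,\omega_8^{-r}=\frac{\sqrt q\,\alpha}{(1+i)^r}.
\]
The polynomial $L(u,\chi)$ has degree at most $2$ and coefficients in $\QQ(i)$, so $[\QQ(i,\zeta):\QQ]\le4$. Thus the least common multiple $M$ of $4$ and the order of $\zeta$ satisfies $\varphi(M)\le4$, that is, $M\in\{4,8,12\}$. It follows that $\alpha^{24}=\zeta^{24}=1$.

Now let $k\in\ZZ$ be coprime to $6$, and let $m\ge1$ satisfy $m\equiv kn\bmod24$. The automorphism $\sigma\colon\omega_{24}\mapsto\omega_{24}^k$ of $\QQ(\omega_{24})$ sends $\overline\chi(t)$ to $\overline\chi(t^k)$ and $\alpha_j(\chi)^n$ to $\alpha_j(\chi)^m$. By \eqref{eq:explicit}, it sends $f_q(n,t)$ to $f_q(m,t^k)$. On the other hand, $f_q(n,t)$ is by definition a rational multiple of $(\sqrt2)^{rn}$, and $\sigma$ multiplies $\sqrt2=\omega_8+\omega_8^{-1}$ by $\varepsilon_8(k)$. Therefore
\[
f_q(m,t^k)=\varepsilon_8(k)^{rn}f_q(n,t).
\]
The three assertions are the cases $(k,m)=(1,n+24)$, $(\lambda,\lambda n)$ and $(d,(n,24))$. \qed

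\section{Periodicity and symmetry in characteristic \texorpdfstring{$5$}{5}}
\subsection{An auxiliary lemma}
When $p>\ell$, the truncated logarithm is an isomorphism from $U_{\ell,q}$ to the additive group $z\FF_q[z]/(z^{\ell+1})$, with the truncated exponential as inverse. It sends $1+xz$ to $\sum_{j=1}^{\ell}(-1)^{j-1}x^jz^j/j$. Hence the non-trivial characters $\chi$ of $U_{\ell,q}$ correspond bijectively to the non-zero $g\in\FF_q[x]$ with $\deg g\le\ell$ and $g(0)=0$, in such a way that
\begin{equation}\label{eq:g}
\chi(1+xz)=e_q(g(x)).
\end{equation}

\begin{lem}\label{lem:5}
As $q$ ranges over the powers of $5$ and $\chi$ over the non-trivial characters of $U_{3,q}$, the sum $S(\chi)$ takes finitely many values.
\end{lem}
\begin{proof}
For $(a,b)\in\FF_q^2\setminus\{(0,0)\}$, put $Q(x)=ax^6+bx^2$ and $W(a,b)=q^{-1/2}\sum_{x\in\FF_q}e_q(Q(x))$. In characteristic $5$,
\[
Q(x)+Q(2x+y)=Q(y)+2ayx^5+(2ay^5+4by)x.
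\]
Since $e_q(w)=e_q(w^5)$, applying $e_q$ to this gives $e_q(Q(y))\,e_q(R(y)x^5)$, where $R(y)=2ay+(2ay^5+4by)^5$ is a non-zero polynomial of degree at most $25$. Summing over $x$ and $y$, we find that
\[
W(a,b)^2=\sum_{y\in\FF_q:\ R(y)=0}e_q(Q(y))
\]
is a sum of at most $25$ fifth roots of unity. So the $W(a,b)$ lie in a finite set independent of $q$.

Let $g$ be as in \eqref{eq:g}. If $\deg g=1$, then $S(\chi)=0$. Otherwise a translation of $x$ brings $g$ to the form $bx^2+c$ with $b\ne0$, or $ax^3+bx+c$ with $a\ne0$. In the first case $S(\chi)=e_q(c)W(0,b)$. In the second, fix a non-square $\delta\in\FF_q$. The maps $x\mapsto x^2$ and $x\mapsto\delta x^2$ together cover $\FF_q$ exactly twice, so
\[
S(\chi)=\tfrac12e_q(c)\big(W(a,b)+W(a\delta^3,b\delta)\big).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:5}}
By Lemmas~\ref{lem:lift}, \ref{lem:5} and~\ref{lem:newton}, each $\alpha=\alpha_j(\chi)$ is a root of unity. The field $\QQ(\omega_{10})$ contains the values of $\chi$ as well as $\sqrt5=\omega_5-\omega_5^2-\omega_5^3+\omega_5^4$, so $\alpha$ has degree at most $2$ over it. The least common multiple $M$ of $10$ and the order of $\alpha$ therefore satisfies $\varphi(M)\le8$. Hence $M\in\{10,20,30\}$ and $\alpha^{60}=1$.

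For $k$ coprime to $30$, the automorphism $\omega_{60}\mapsto\omega_{60}^k$ multiplies $\sqrt5$ by $\varepsilon_5(k)$. Applying it to \eqref{eq:explicit} as in \S\ref{sec:proof2}, we obtain $f_q(m,t^k)=\varepsilon_5(k)^{rn}f_q(n,t)$ for all $m\ge1$ with $m\equiv kn\bmod60$. Now take $(k,m)=(1,n+60)$, $(\lambda,\lambda n)$ and $(d,(n,60))$. \qed

\section{Non-periodicity}
\subsection{An auxiliary lemma}
For $p\le5$ the characters below are essentially those chosen in \cite[\S5.2]{Gor}, but we need only one coefficient of their $L$-functions. For $p\ge5$ we compute a $p$-adic valuation, a standard device in the study of finite monodromy (see, e.g., \cite{HR}).

\begin{lem}\label{lem:non}
For $p$ and $\ell$ as in Theorem~\ref{thm:non}, there is a non-trivial character $\chi$ of $U_{\ell,p}$ such that $S(\chi)$ is not an algebraic integer.
\end{lem}
\begin{proof}
Composing $\chi$ with the surjection $U_{\ell+1,p}\to U_{\ell,p}$ does not change $S(\chi)$. So we may take $\ell=4$ if $p\in\{2,5\}$, and $\ell=3$ otherwise. Write $S=S(\chi)$ and $A=\sqrt p\,S$.
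\begin{enumerate}
\item Let $p=2$. Since $1+z$ has order $8$, we can choose $\chi(1+z)=\omega_8$. Then $A=1+\omega_8$, and $S\overline S=1+1/\sqrt2$ is not an algebraic integer.

\item Let $p=3$. The element $1+z$ has order $9$, while $1-z^2$ has order $3$ and is not a power of $(1+z)^3=1+z^3$. So we can choose $\chi(1+z)=\omega_9$ and $\chi(1-z^2)=1$. Then $A=1+\omega_9+\omega_9^{-1}$ satisfies $A^3-3A^2+3=0$, and $S^2(\sqrt3-S)=1/\sqrt3$ is not an algebraic integer.

\item Let $p\ge5$. In \eqref{eq:g} take $g=x^4$ if $p=5$ and $g=x^3+x^2$ if $p\ge7$, and put $k=\lceil(p-1)/\deg g\rceil$. Then $2k<p-1$ and $k\deg g<2(p-1)$. The coefficient $c$ of $x^{p-1}$ in $g^k$ is $1$ or $\binom{k}{p-1-2k}$ respectively, and so is prime to $p$. With $\pi=\omega_p-1$ and $g$ viewed in $\ZZ[x]$,
\[
A=\sum_{x=0}^{p-1}(1+\pi)^{g(x)}=\sum_{j\ge0}b_j\pi^j,\qquad b_j=\sum_{x=0}^{p-1}\binom{g(x)}{j}.
\]
The sum over $\FF_p$ of a polynomial of degree less than $2(p-1)$ is minus its coefficient of $x^{p-1}$. Hence $p\mid b_j$ for $j<k$, while $k!\,b_k\equiv-c\not\equiv0\bmod p$. In $\ZZ[\omega_p]$ the ideal $(\pi)$ is prime and $(p)=(\pi)^{p-1}$. So $A$ has $\pi$-adic valuation $k$, and $S^2=A^2/p$ has valuation $2k-(p-1)<0$. \qedhere
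\end{enumerate}
\end{proof}

\subsection{Proof of Theorem \ref{thm:non}}
Suppose that $f_q(n,0,\ldots,0)$ takes finitely many values. By \eqref{eq:explicit}, it is $-q^{-\ell}$ times the $n$-th power sum of all the $\alpha_j(\chi')$, where $\chi'$ runs over the non-trivial characters of $U_{\ell,q}$. By Lemma~\ref{lem:newton}, these numbers are all roots of unity.

Let $\chi$ be the character of $U_{\ell,p}$ given by Lemma~\ref{lem:non}. By Lemma~\ref{lem:lift} and the transitivity of the norm, $\chi'=\chi^{(r)}$ is non-trivial and
\[
\sum_j\alpha_j(\chi)^{rn}=-S(\chi^{(rn)})=\sum_j\alpha_j(\chi')^n
\]
for all $n\ge1$. The right-hand side takes finitely many values, so the $\alpha_j(\chi)^r$ are roots of unity, again by Lemma~\ref{lem:newton}. Then $S(\chi)=-\sum_j\alpha_j(\chi)$ is an algebraic integer, contrary to the choice of $\chi$. \qed

\end{document}
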